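\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\X}{\bm{X}}
\newcommand{\Xe}{\bm{X}_{\mathrm{e}}}
\newcommand{\He}{\bm{H}_{\mathrm{e}}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bW}{\bm{W}}
\newcommand{\EL}{\bm{E}_{\mathrm{L}}}
\newcommand{\ER}{\bm{E}_{\mathrm{R}}}
\newcommand{\GL}{\bm{G}_{\mathrm{L}}}
\newcommand{\GR}{\bm{G}_{\mathrm{R}}}
\newcommand{\IL}{\Gamma_{\mathrm{L}}}
\newcommand{\IR}{\Gamma_{\mathrm{R}}}
\newcommand{\cs}{c_{\mathrm{s}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PT}{\mathcal{P}_{T}}
\newcommand{\PN}{\mathcal{P}_{T^{\perp}}}
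\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\trace}{trace}

\title{Spectral Compressed Sensing via Uniform Convexity:\\
A Short Proof of Exact Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the recovery of a sum of $r$ multi-dimensional sinusoids,
with arbitrary frequencies, from a random subset of its $n$ samples. Chen and
Chi proved that, under incoherence conditions, enhanced matrix completion
(EMaC) solves this problem exactly from $\mathcal{O}(r\log^{2}n)$ samples. We
give a short and self-contained proof of their theorem, with the same
hypotheses, sample complexity and success probability, and with an explicit
constant. The proof uses no dual certificate, no golfing scheme and no
concentration inequality. It reveals the samples one at a time and follows the
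shortest normalized descent direction that they have not yet excluded. Uniform
convexity forces the length of this direction to grow geometrically, and
Markov's inequality finishes the argument. The same proof covers the completion
of general low-rank multi-fold Hankel matrices.
\end{abstract}

\section{Introduction}

Signals made of a few sinusoids occur throughout radar, imaging and
spectroscopy, and often only a small fraction of their samples can be acquired.
Compressed sensing \citep{CRT06} reconstructs such a signal when its
frequencies belong to a known grid. For arbitrary frequencies, \citet{CC13}
introduced \emph{enhanced matrix completion} (EMaC), which fills in the missing
samples by minimizing the nuclear norm of a multi-fold Hankel matrix. Their
main theorem says that an incoherent signal with $r$ frequencies and $n$
entries is recovered exactly from $\mathcal{O}(r\log^{2}n)$ random entries.

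Their proof goes through duality. It reduces recovery to two statements: the
sampling operator is nearly isotropic on a tangent space, and an approximate
dual certificate exists. The sample is then modeled as a union of
logarithmically many independent batches, and the certificate is built by the
golfing scheme of \citet{Gross11}. One random matrix estimate gives the
near-isotropy, and another controls the spectral norm of each golfing step.

In this paper, we prove the same theorem without any of these steps. EMaC can
fail only if some nonzero vector in a fixed convex cone vanishes at every
sampled location. Normalize the vectors of the cone by a linear constraint,
reveal the samples one by one, and follow the shortest surviving vector, with
length measured in a uniformly convex norm. On average, the next sample lands
where this vector is noticeably different from zero. Every later survivor is
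then far from it, and hence, by uniform convexity, noticeably longer. The
squared length grows at a rate of order $1/(r\log n)$ per sample. After
$\mathcal{O}(r\log^{2}n)$ samples it exceeds a large power of $n$, and this
rules out failure.

The complete proof is in the Appendix. Its probabilistic part consists of one
conditional expectation, Markov's inequality and a union bound. The rest uses
basic linear algebra, Parseval's identity and one second derivative.

\section{Connection to Prior Art}

The other guarantees for EMaC under random sampling that we know of also rest on
dual certificates. The journal version \citep{CC14} adapts ideas of
\citet{Chen15} to drop two of the three incoherence conditions, at the price of
$\log^{4}n$ in place of $\log^{2}n$. \citet{LLY26} extend that result to
non-rectangular index sets. These bounds neither imply nor follow from the one
considered here. For unstructured matrices with independently sampled entries,
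the standard short proof is the golfing argument of \citet{Gross11} and
\citet{Recht11}, which relies on the matrix Bernstein inequality. Recently,
\citet{Hariri26} and \citet{Yan26} reached the optimal sampling rate in that
model by moment estimates for other certificates.

Our starting point is instead the descent cone. For Gaussian measurements it is
classical to show directly that the null space misses this cone
\citep{Gordon88,RV08,CRPW12}. Problems that require incoherence have usually
been treated by certificates; see the survey of \citet{Fuchs21}.
Lemma~\ref{lem:escape} below plays the role of Gordon's escape theorem for
randomly sampled coordinates. We are not aware of an earlier statement of this
lemma, or of an analysis of EMaC along these lines.

The ingredients, however, have well-known sources. That a minimum-norm feasible
point lengthens with each violated constraint is the basis of mistake bounds for
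online maximum-margin learning \citep{LL02}. Geometric progress from a randomly
chosen constraint underlies the randomized Kaczmarz method \citep{SV09} and its
version for strongly convex functions \citep{SL19}. Replacing $\ell_{1}$ by
$\ell_{p}$, with $p-1$ of order $1/\log n$, is standard in mirror descent
\citep{NY83}, and \citet{JKT20} use stochastic methods of this kind as
algorithms for sparse recovery. Uniform convexity \citep{GMPT08} and online
arguments \citep{BIK26} have both been applied to subsets of bounded orthonormal
systems. Inequality \eqref{eq:Lp} is a weak form of the $2$-uniform convexity of
$L^{p}$ \citep{BCL94}, and \eqref{eq:nehari} is a dual form of the easy half of
the theorem of \citet{Nehari57}. We include proofs of both. The weights in
Lemma~\ref{lem:weights} are chosen in the spirit of the Schur test.

Section~\ref{sec:model} fixes the notation and recalls EMaC.
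Section~\ref{sec:main} states the incoherence conditions and the theorem, whose
proof occupies the Appendix. Section~\ref{sec:hankel} treats general Hankel
matrices, and Section~\ref{sec:conclusions} gives closing remarks.

\section{Model and Algorithm}\label{sec:model}

We work in the two-dimensional setting of \citet{CC13}, which contains the
one-dimensional setting as the case $n_{2}=1$. Higher dimensions are covered in
Section~\ref{sec:hankel}.

\subsection{2-D Frequency Model and Problem Setup}

Let $\Gamma:=\{0,\dots,n_{1}-1\}\times\{0,\dots,n_{2}-1\}$ and
$n:=n_{1}n_{2}$. The data matrix $\X\in\mathbb{C}^{\Gamma}$ has entries
\begin{equation}\label{eq:model}
X_{a}=\sum_{i=1}^{r}d_{i}\,e^{j2\pi\langle a,\bm{f}_{i}\rangle},
\qquad a\in\Gamma,
\end{equation}
with $r\geq1$ distinct frequencies $\bm{f}_{i}\in[0,1)^{2}$ and complex
amplitudes $d_{i}$. We observe $X_{a}$ for $a\in\Omega$, where $\Omega$ is
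uniformly distributed among the $m$-element subsets of $\Gamma$.

We write $\|\cdot\|$, $\|\cdot\|_{\mathrm{F}}$ and $\|\cdot\|_{*}$ for the
spectral, Frobenius and nuclear norms, and
$\langle\bm{B},\bm{C}\rangle=\trace(\bm{B}^{*}\bm{C})$. Elements of
$\mathbb{C}^{\Gamma}$ are also viewed as vectors, with the usual norms
$\|\cdot\|_{2}$ and $\|\cdot\|_{\infty}$. Logarithms are natural.

\subsection{Enhanced Matrix Completion (EMaC)}

Fix $1\leq k_{1}\leq n_{1}$ and $1\leq k_{2}\leq n_{2}$, and put
\[
\IL:=\{0,\dots,k_{1}-1\}\times\{0,\dots,k_{2}-1\},\qquad
\IR:=\{0,\dots,n_{1}-k_{1}\}\times\{0,\dots,n_{2}-k_{2}\}.
\]
Then $\IL+\IR=\Gamma$. Set $\cs:=\max(n/|\IL|,\,n/|\IR|)\geq1$. The
\emph{enhanced form} of $\bm{M}\in\mathbb{C}^{\Gamma}$ is the two-fold Hankel
matrix $\bm{M}_{\mathrm{e}}:=(M_{\alpha+\beta})_{\alpha\in\IL,\,\beta\in\IR}$,
and the algorithm is
\[
\text{(EMaC)}\qquad
\underset{\bm{M}\in\mathbb{C}^{\Gamma}}{\text{minimize}}\quad
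\|\bm{M}_{\mathrm{e}}\|_{*}\qquad
\text{subject to}\quad M_{a}=X_{a}\ \text{ for all }a\in\Omega .
\]
For the signal \eqref{eq:model} we have
$\Xe=\sqrt{|\IL||\IR|}\,\EL\,\mathrm{diag}(d_{1},\dots,d_{r})\,\ER^{T}$, where
\[
\EL:=|\IL|^{-1/2}\big(e^{j2\pi\langle\alpha,\bm{f}_{i}\rangle}\big)_{\alpha\in\IL,\,i\leq r},
\qquad
\ER:=|\IR|^{-1/2}\big(e^{j2\pi\langle\beta,\bm{f}_{i}\rangle}\big)_{\beta\in\IR,\,i\leq r}.
\]

\section{Main Results}\label{sec:main}

For $a\in\Gamma$, let $\bB_{a}$ be the $0$--$1$ indicator matrix of the skew
diagonal $\{(\alpha,\beta)\in\IL\times\IR:\alpha+\beta=a\}$, and let
$\omega_{a}\geq1$ be its number of ones. No row or column of $\bB_{a}$ contains
two ones. For an $\IL\times\IR$ matrix $\bW$, let
$\cS(\bW)\in\mathbb{C}^{\Gamma}$ be its vector of skew-diagonal sums,
\[
\cS(\bW)_{a}:=\langle\bB_{a},\bW\rangle=\sum_{\alpha+\beta=a}W_{\alpha,\beta}.
\]

\subsection{Incoherence Measures}

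The following is Definition~1 of \citet{CC13}, whose basis matrices are
$\bm{A}_{a}=\bB_{a}/\sqrt{\omega_{a}}$.

\begin{definition}[Incoherence]
Let $\Xe=\bU\bm{\Lambda}\bV^{*}$ be a compact SVD, and put
$\GL:=\EL^{*}\EL$ and $\GR:=\ER^{*}\ER$. The incoherence parameters
$\mu_{1},\mu_{2},\mu_{3}$ of $\X$ are the least numbers for which
\begin{align}
\min\{\sigma_{\min}(\GL),\,\sigma_{\min}(\GR)\}&\geq1/\mu_{1},\label{eq:mu1}\\
|\cS(\bU\bV^{*})_{b}|^{2}&\leq\frac{\mu_{2}r}{n^{2}}\,\omega_{b}^{2}
\qquad\text{for all }b\in\Gamma,\label{eq:mu2}\\
\|\cS(\bU\bU^{*}\bB_{b}\bV\bV^{*})\|_{2}^{2}&\leq\frac{\mu_{3}r}{n}\,\omega_{b}^{2}
\qquad\text{for all }b\in\Gamma.\label{eq:mu3}
\end{align}
\end{definition}

Each condition has a single use in our proof. Condition \eqref{eq:mu2} bounds
the part of a descent direction that is normal to the tangent space at $\Xe$.
Conditions \eqref{eq:mu1} and \eqref{eq:mu3} bound the influence of one entry on
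the tangent part. Condition \eqref{eq:mu1} enters only through the next lemma,
which is due to \citet{CC13} and is reproved at the end of the Appendix.

\begin{lemma}\label{lem:incoherence}
If \eqref{eq:mu1} holds, then
\begin{equation}\label{eq:leverage}
\max\big\{\|\bU^{*}\bB_{b}\|_{\mathrm{F}}^{2},\,\|\bB_{b}\bV\|_{\mathrm{F}}^{2}\big\}
\leq\frac{\mu_{1}\cs r}{n}\,\omega_{b}\qquad\text{for all }b\in\Gamma,
\end{equation}
and $\max(\mu_{1}\cs,\mu_{2},\mu_{3})\leq\mu_{1}^{2}\cs^{2}r$.
\end{lemma}

\subsection{Theoretical Guarantees}

\begin{theorem}\label{thm:main}
Let $\X$ be given by \eqref{eq:model}, with incoherence
$(\mu_{1},\mu_{2},\mu_{3})$, and let $c_{1}=444$. If
\begin{equation}\label{eq:m}
m>c_{1}\,\mu r\log^{2}n,\qquad\text{where }\
\mu:=\max(\mu_{1}\cs,\mu_{2},\mu_{3}),
\end{equation}
then, with probability greater than $1-n^{-2}$, EMaC has $\X$ as its only
minimizer. In particular, this conclusion holds if either
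\begin{equation}\label{eq:two}
m>c_{1}\max(\mu_{1}\cs,\mu_{2},\mu_{3}\cs)\,r\log^{2}n
\qquad\text{or}\qquad
m>c_{1}\,\mu_{1}^{2}\cs^{2}r^{2}\log^{2}n .
\end{equation}
\end{theorem}

The two cases in \eqref{eq:two} make up Theorem~1 of \citet{CC13}. The first
implies \eqref{eq:m} because $\cs\geq1$, and the second implies \eqref{eq:m} by
Lemma~\ref{lem:incoherence}. In our proof, one logarithm is the cost of making
an $L^{1}$ norm uniformly convex. The other is the number of doublings needed to
reach a power of $n$.

\section{Structured Matrix Completion}\label{sec:hankel}

Neither the sinusoidal model nor the dimension matters to the argument. For
$K\geq1$, define $\Gamma$, $\IL$ and $\IR$ as above with $K$ factors, and let
$n:=|\Gamma|$. The enhanced form is then a $K$-fold Hankel matrix, and we obtain
the noiseless part of Theorem~3 of \citet{CC13}, with a constant that does not
depend on $K$.

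\begin{theorem}\label{thm:hankel}
Let $\X\in\mathbb{C}^{\Gamma}$ be any array whose enhanced form has rank
$r\geq1$. Let $\mu_{1},\mu_{2},\mu_{3}$ be the least numbers satisfying
\eqref{eq:leverage}, \eqref{eq:mu2} and \eqref{eq:mu3}, respectively. Then all
assertions of Theorem~\ref{thm:main} hold for $\X$.
\end{theorem}

\section{Conclusions}\label{sec:conclusions}

Exact recovery by EMaC follows from one elementary fact about random
coordinates and convex cones, applied to a suitable norm. That fact,
Lemma~\ref{lem:escape}, makes no reference to matrices and may be useful for
other convex programs. We have considered only noiseless recovery. The stability
bound of \citet{CC13} and the $\log^{4}n$ theorem of \citet{CC14} are separate
results and are not reproved here.

\section*{Appendix: Proof of Theorem~\ref{thm:main}}

If $n=1$, then \eqref{eq:m} means that the only entry is observed, so we assume
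$n\geq2$. Call $R:\mathbb{C}^{\Gamma}\to[0,\infty)$ a \emph{potential} if it is
the square of a norm and
\begin{equation}\label{eq:potential}
\frac{R(u+v)+R(u-v)}{2}\geq R(u)+\|v\|_{\infty}^{2}
\qquad\text{for all }u,v\in\mathbb{C}^{\Gamma}.
\end{equation}
Taking $u=0$ shows that $R(v)\geq\|v\|_{\infty}^{2}$. The first lemma contains
all the probability in the proof.

\begin{lemma}\label{lem:escape}
Let $\cC\subseteq\mathbb{C}^{\Gamma}$ be a closed convex cone and let
$\kappa>0$. Suppose that some potential $R$ satisfies
$R(u)\leq\frac{\kappa}{n}\|u\|_{2}^{2}$ for all $u\in\cC$. Then
\[
\mathbb{P}\{\text{some nonzero }u\in\cC\text{ vanishes on }\Omega\}
\leq8n\kappa\,e^{-m/(3\kappa)} .
\]
\end{lemma}

\begin{proof}
Draw the elements $a_{1},\dots,a_{m}$ of $\Omega$ one at a time, without
replacement. Let $\ell$ be one of the $4n$ real-linear functionals
$\pm\re u_{b}$, $\pm\im u_{b}$ with $b\in\Gamma$, and put
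\[
\cC_{t}:=\{u\in\cC:\ \ell(u)=1,\ u_{a_{1}}=\dots=u_{a_{t}}=0\},
\qquad \rho_{t}:=\min_{u\in\cC_{t}}R(u),
\]
with $\rho_{t}=\infty$ if $\cC_{t}$ is empty. The sets $\cC_{t}$ are closed,
convex and decreasing, and $\rho_{t}\geq1$.

Condition on $a_{1},\dots,a_{t}$, where $t<m$. Suppose that $\cC_{t}$ is
nonempty, and fix a minimizer $u$. For every $u'\in\cC_{t+1}$, the midpoint of
$u$ and $u'$ lies in $\cC_{t}$, and $u'$ vanishes at $a_{t+1}$. Hence
\eqref{eq:potential} gives
\[
\frac{\rho_{t}+R(u')}{2}\geq R\Big(\frac{u+u'}{2}\Big)+\frac14\|u-u'\|_{\infty}^{2}
\geq\rho_{t}+\frac14|u_{a_{t+1}}|^{2}.
\]
Thus $\rho_{t+1}\geq(1+\xi/2)\rho_{t}$, where
$\xi:=|u_{a_{t+1}}|^{2}/R(u)\in[0,1]$. The vector $u$ is supported on the $n-t$
locations not yet drawn, so the conditional mean of $\xi$ is
$\|u\|_{2}^{2}/((n-t)R(u))\geq1/\kappa$. Since $(1+\xi/2)^{-1}\leq1-\xi/3$ on
$[0,1]$, we get
\[
\mathbb{E}\big[\rho_{t+1}^{-1}\mid a_{1},\dots,a_{t}\big]
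\leq e^{-1/(3\kappa)}\rho_{t}^{-1}.
\]
This also holds when $\cC_{t}$ is empty, both sides being zero. Therefore
$\mathbb{E}\rho_{m}^{-1}\leq e^{-m/(3\kappa)}$, and Markov's inequality yields
$\mathbb{P}\{\rho_{m}\leq2\kappa\}\leq2\kappa e^{-m/(3\kappa)}$.

Now suppose that a nonzero $u\in\cC$ vanishes on $\Omega$. Multiply it by a
positive number so that $\max_{\ell}\ell(u)=1$. Then $\|u\|_{2}^{2}\leq2n$, so
$R(u)\leq2\kappa$, and $\rho_{m}\leq2\kappa$ for a maximizing $\ell$. A union
bound over the $4n$ functionals completes the proof.
\end{proof}

It remains to find a potential that is small on the descent directions of EMaC.
It will be a sum of two terms. The first comes from the following lemma, which
does not involve $\X$.

\begin{lemma}\label{lem:fourier}
There is a potential $F$ such that $F(\cS(\bW))\leq(2e\log n)\|\bW\|_{*}^{2}$
for every $\IL\times\IR$ matrix $\bW$.
\end{lemma}

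\begin{proof}
Identify $\Gamma$ with $\mathbb{Z}_{n_{1}}\times\mathbb{Z}_{n_{2}}$, and let
$\hat{w}(\chi):=\sum_{a}w_{a}\chi(a)$ for each of its $n$ characters $\chi$.
Write $\avg$ for the average over $\chi$, and
$\|g\|_{L^{p}}:=(\avg|g|^{p})^{1/p}$. Fourier inversion and Parseval's identity
give $\|w\|_{\infty}\leq\|\hat{w}\|_{L^{1}}$ and
$\|w\|_{2}=\|\hat{w}\|_{L^{2}}$. Define
\[
p:=1+\frac{1}{2\log n}\in(1,2),\qquad
F(w):=\frac{\|\hat{w}\|_{L^{p}}^{2}}{p-1}.
\]

To see that $F$ is a potential, it suffices to show that
\begin{equation}\label{eq:Lp}
\tfrac12\big(\|f+g\|_{L^{p}}^{2}+\|f-g\|_{L^{p}}^{2}\big)
\geq\|f\|_{L^{p}}^{2}+(p-1)\|g\|_{L^{1}}^{2}
\end{equation}
for all complex-valued $f$ and $g$. After an arbitrarily small perturbation of
$f$, no coordinate of $z:=f+tg$ vanishes for any real $t$. Let
$\phi(t):=\avg|z|^{p}$. The Hessian of $|\cdot|^{p}$ at a nonzero
$\zeta\in\mathbb{C}=\mathbb{R}^{2}$ has least eigenvalue $p(p-1)|\zeta|^{p-2}$.
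As $2/p\geq1$, it follows that
\[
(\phi^{2/p})''\geq\frac{2}{p}\,\phi^{2/p-1}\phi''
\geq2(p-1)\,\|z\|_{L^{p}}^{2-p}\avg\big(|z|^{p-2}|g|^{2}\big)
\geq2(p-1)\|g\|_{L^{1}}^{2}.
\]
The last step uses Jensen's inequality
$\|z\|_{L^{p}}^{2-p}\geq\avg|z|^{2-p}$ and then Cauchy--Schwarz. So
$\|f+tg\|_{L^{p}}^{2}-(p-1)t^{2}\|g\|_{L^{1}}^{2}$ is convex in $t$, and
comparing $t=0$ with $t=\pm1$ gives \eqref{eq:Lp}.

If $\bW=yz^{T}$ has rank one, then the Fourier transform of $\cS(\bW)$ is
$\hat{y}\hat{z}$, where $y$ and $z$ are extended by zero to $\Gamma$. Its
$L^{1}$ norm is at most $\|y\|_{2}\|z\|_{2}$ by Cauchy--Schwarz and Parseval.
Summing over the terms of an SVD, we obtain
\begin{equation}\label{eq:nehari}
\big\|\widehat{\cS(\bW)}\big\|_{L^{1}}\leq\|\bW\|_{*}\qquad\text{for every }\bW .
\end{equation}
The claimed bound follows because
$\|g\|_{L^{p}}\leq n^{1-1/p}\|g\|_{L^{1}}\leq\sqrt{e}\,\|g\|_{L^{1}}$.
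\end{proof}

The second term is a Euclidean norm in rescaled coordinates. Put
$\nu:=\mu r/n$, and write the normal and tangent projections at $\Xe$ as
\[
\PN(\bW):=(\bm{I}-\bU\bU^{*})\bW(\bm{I}-\bV\bV^{*}),\qquad
\PT(\bW):=\bW-\PN(\bW).
\]

\begin{lemma}\label{lem:weights}
There are weights $s_{a}\geq1$ with $\sum_{a\in\Gamma}s_{a}\leq2n$ such that,
for every $\bm{H}\in\mathbb{C}^{\Gamma}$, the vector $u$ with entries
$u_{a}:=\omega_{a}H_{a}/\sqrt{s_{a}}$ satisfies
\[
\|u\|_{\infty}^{2}\leq\|\cS(\PN(\He))\|_{\infty}^{2}+18\nu\|u\|_{2}^{2}.
\]
\end{lemma}

\begin{proof}
Let $Q_{ab}:=\cS(\PT(\bB_{b}))_{a}/\omega_{b}$, and expand
\[
\PT(\bB_{b})=\bU\bU^{*}\bB_{b}+\bB_{b}\bV\bV^{*}-\bU\bU^{*}\bB_{b}\bV\bV^{*}.
\]
The first term has at most $\omega_{b}$ nonzero columns, hence at most
$\omega_{b}$ nonzero entries on each skew diagonal. By Cauchy--Schwarz and
\eqref{eq:leverage},
\[
\|\cS(\bU\bU^{*}\bB_{b})\|_{2}^{2}
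\leq\omega_{b}\|\bU\bU^{*}\bB_{b}\|_{\mathrm{F}}^{2}\leq\nu\omega_{b}^{2}.
\]
The second term obeys the same bound, with rows in place of columns, and the
third obeys it by \eqref{eq:mu3}. Hence $\sum_{a}|Q_{ab}|^{2}\leq9\nu$ for every
$b$.

The nonnegative matrix $\bm{N}$ with entries $N_{ab}:=|Q_{ab}|^{2}/(18\nu)$
therefore has column sums at most $1/2$. With $\bm{1}$ the all-ones vector, the
series $s:=\sum_{k\geq0}\bm{N}^{k}\bm{1}$ converges and satisfies
\[
\sum_{a}s_{a}\leq2n,\qquad s_{a}=1+\sum_{b}N_{ab}s_{b}\geq1 .
\]
Let $w:=\cS(\PN(\He))$. Applying $\cS$ to the identity
$\He=\PN(\He)+\sum_{b}H_{b}\PT(\bB_{b})$ gives
$\sqrt{s_{a}}\,u_{a}=w_{a}+\sum_{b}Q_{ab}\sqrt{s_{b}}\,u_{b}$. By
Cauchy--Schwarz,
\[
s_{a}|u_{a}|^{2}
\leq\Big(1+\sum_{b}N_{ab}s_{b}\Big)\big(|w_{a}|^{2}+18\nu\|u\|_{2}^{2}\big)
=s_{a}\big(|w_{a}|^{2}+18\nu\|u\|_{2}^{2}\big).\qedhere
\]
\end{proof}

We can now put the three lemmas together.

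\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\X$ is not the only minimizer of EMaC, then some nonzero $\bm{H}$ vanishes
on $\Omega$ and satisfies $\|\Xe+\He\|_{*}\leq\|\Xe\|_{*}$. Let
$\bU_{1}\bm{\Lambda}_{1}\bV_{1}^{*}$ be a compact SVD of $\PN(\He)$, possibly
empty. Since $\|\bU\bV^{*}+\bU_{1}\bV_{1}^{*}\|\leq1$,
\begin{align*}
\|\Xe+\He\|_{*}&\geq\re\langle\bU\bV^{*}+\bU_{1}\bV_{1}^{*},\,\Xe+\He\rangle\\
&=\|\Xe\|_{*}+\re\langle\bU\bV^{*},\He\rangle+\|\PN(\He)\|_{*},
\end{align*}
and so
\begin{equation}\label{eq:cone}
\|\PN(\He)\|_{*}+\re\langle\bU\bV^{*},\He\rangle\leq0 .
\end{equation}
The change of variables $\bm{H}\mapsto u$ in Lemma~\ref{lem:weights} is linear,
invertible and preserves supports. Let $\cC$ be the set of all $u$ whose
$\bm{H}$ satisfies \eqref{eq:cone}. This is a closed convex cone that does not
depend on $\Omega$, and EMaC fails only if a nonzero element of $\cC$ vanishes
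on $\Omega$.

Let $\cL$ be the linear map $u\mapsto\cS(\PN(\He))$, and define
\[
R(u):=F(\cL u)+18\nu\|u\|_{2}^{2}.
\]
This is the square of a norm. It is a potential, because
Lemma~\ref{lem:fourier}, the parallelogram law and Lemma~\ref{lem:weights} give
\[
\frac{R(u+v)+R(u-v)}{2}-R(u)\geq\|\cL v\|_{\infty}^{2}+18\nu\|v\|_{2}^{2}
\geq\|v\|_{\infty}^{2}.
\]
For $u\in\cC$, we use \eqref{eq:cone}, then \eqref{eq:mu2}, then
$\sum_{a}s_{a}\leq2n$ to get
\[
\|\PN(\He)\|_{*}\leq\sum_{a}|\cS(\bU\bV^{*})_{a}|\,|H_{a}|
\leq\sqrt{\frac{\nu}{n}}\sum_{a}\sqrt{s_{a}}\,|u_{a}|
\leq\sqrt{2\nu}\,\|u\|_{2}.
\]
By Lemma~\ref{lem:fourier} and $n\geq2$, every $u\in\cC$ thus satisfies
\[
R(u)\leq(4e\log n+18)\,\nu\|u\|_{2}^{2}\leq\frac{\kappa}{n}\|u\|_{2}^{2},
\qquad\text{where }\ \kappa:=37\mu r\log n .
\]
Finally, \eqref{eq:m} reads $m>12\kappa\log n$, which also gives
$8\kappa<m\leq n$. By Lemma~\ref{lem:escape}, EMaC fails with probability at
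most $8n\kappa\,e^{-m/(3\kappa)}<n^{2}\cdot n^{-4}=n^{-2}$.
\end{proof}

We close with the two proofs deferred from the main text.

\begin{proof}[Proof of Lemma~\ref{lem:incoherence}]
Let $\nu_{1}:=\mu_{1}\cs r/n$. The range of $\bU$ lies in that of $\EL$, so
\[
\bU\bU^{*}\preceq\EL\GL^{-1}\EL^{*}\preceq\mu_{1}\EL\EL^{*}.
\]
Comparing diagonal entries shows that each row of $\bU$ has squared norm at most
$\mu_{1}r/|\IL|\leq\nu_{1}$. The same argument, with the complex conjugate of
$\ER$, applies to $\bV$. Each quantity on the left of \eqref{eq:leverage} is a
sum of $\omega_{b}$ such squared norms, which proves \eqref{eq:leverage}.

Since $\bB_{b}=\bB_{b}\bB_{b}^{*}\bB_{b}$ and $\|\bB_{b}\|=1$, we deduce from
\eqref{eq:leverage} that
\[
\|\bU^{*}\bB_{b}\bV\|_{*}
\leq\|\bU^{*}\bB_{b}\|_{\mathrm{F}}\|\bB_{b}\bV\|_{\mathrm{F}}
\leq\nu_{1}\omega_{b}.
\]
This nuclear norm bounds $|\cS(\bU\bV^{*})_{b}|=|\trace(\bU^{*}\bB_{b}\bV)|$. It
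also bounds $|\langle\bB_{a},\bU\bU^{*}\bB_{b}\bV\bV^{*}\rangle|$ for each of
the $n$ values of $a$. Hence
$\mu_{2},\mu_{3}\leq n^{2}\nu_{1}^{2}/r=\mu_{1}^{2}\cs^{2}r$. Lastly,
$\mu_{1}\cs\geq1$ because $\GL$ has unit diagonal, so
$\mu_{1}\cs\leq\mu_{1}^{2}\cs^{2}r$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Use the group $\mathbb{Z}_{n_{1}}\times\dots\times\mathbb{Z}_{n_{K}}$ in
Lemma~\ref{lem:fourier}. The model \eqref{eq:model} and condition
\eqref{eq:mu1} were needed only to obtain \eqref{eq:leverage} and
$\mu_{1}\cs\geq1$. The former is now assumed. Summing it over $b$ gives
$|\IR|\,r\leq(\mu_{1}\cs r/n)\,|\IL||\IR|$, so $\mu_{1}\cs\geq n/|\IL|\geq1$.
Every other step is unchanged.
\end{proof}

\end{document}
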